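\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\KL}{\mathrm{D}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{Convergence of the largest induced tree size of $G_{n,c/n}$ for every constant $c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
{\bf Abstract}
\end{center}

\noindent Write $T(G)$ for the maximum number of vertices in an induced tree of $G$. In 1983, Erd\H{o}s and Palka asked for the size of $T(G_{n,c/n})$ when $c$ is constant. It has been known since the 1980s that the answer is linear in $n$ for $c>1$, but the known bounds match only as $c\to\infty$. We prove that $T(G_{n,c/n})/n$ converges in probability for every $c$, and that the limit is continuous in $c$. The same holds for induced trees of bounded degree, for induced paths, and for induced cycles.

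\section{Introduction}

For a graph $G$, let $T(G)$, $F(G)$ and $H(G)$ be the maximum numbers of vertices in an induced tree, an induced forest and an induced cycle, with $H(G)=0$ if there is no cycle. Let $T_\Delta(G)$ be the maximum number of vertices in an induced tree of maximum degree at most $\Delta$. Thus $T_\infty=T$, and $T_2$ measures the longest induced path. As usual, $G_{n,p}$ is the binomial random graph, and ``whp'' means with probability tending to $1$ as $n\to\infty$.

Erd\H{o}s and Palka \cite{EP} found the asymptotic value of $T(G_{n,p})$ for constant $p$. Two-point concentration was proved for constant $p$ by Kamaldinov, Skorkin, and Zhukovskii \cite{KSZ}, and for a range of vanishing $p$ by Buitrago Oropeza \cite{BO}. Hofstad \cite{Hof} extended it to vanishing $p\gg n^{-1/2}\ln^{3/2}n$. He also showed that for $n^{-1}\ll p\ll n^{-1/2}$ the size of the largest induced tree falls below the expectation threshold. His lower bound for this gap is of order $1/(np^2)$, which becomes linear in $n$ as $p$ approaches the scale $1/n$.

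The case $p=c/n$ is the one Erd\H{o}s and Palka left open. They conjectured that there is an induced tree of linear size for every $c>1$. This was proved independently by Fernandez de la Vega \cite{V86}, Frieze and Jackson \cite{FJ}, Ku\v{c}era and R\"odl \cite{KR}, and \L uczak and Palka \cite{LP}. \L uczak \cite{Luc} and Suen \cite{Suen} proved the same for induced paths. As $c\to\infty$, the correct proportion of vertices is $(2+o(1))(\ln c)/c$. This is due to Fernandez de la Vega \cite{V96} for trees, and to Dragani\'c, Glock, and Krivelevich \cite{DGK} for paths and cycles. Sharper estimates for forests, again for large $c$, are in \cite{AK,AKZ}. To our knowledge, $T(G_{n,c/n})/n$ was not known to converge for any $c>1$.

Closely related is the length of the longest cycle, not necessarily induced. Its scaling limit was obtained for large $c$ by Anastos and Frieze \cite{AF}, and recently for all $c$ by Bai, Wu, and Yan \cite{BWY}, through a reduction to matchings. For the independence number, the limit was obtained by Bayati, Gamarnik, and Tetali \cite{BGT} using interpolation. That method and its extensions \cite{Gam,Sal} require a concavity condition on the effect of adding an edge. We know of no such condition for induced trees, where a new edge can help by joining two pieces, or harm by closing a cycle. Moreover, a single edge can change $T(G)$ by a linear amount.

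In this paper we prove that the limit exists at every constant average degree.

\begin{thm}\label{thm:main}
For each $\Delta\in\{2,3,\dots\}\cup\{\infty\}$ there is a continuous function $t_\Delta:(0,\infty)\to[0,1]$, zero on $(0,1]$ and positive on $(1,\infty)$, such that the following hold for every fixed $c>0$:
\begin{enumerate}
\item[(i)] $T_\Delta(G_{n,c/n})=(t_\Delta(c)+o(1))n$ whp. In particular, $T(G_{n,c/n})/n$ converges in probability.
\item[(ii)] $H(G_{n,c/n})=(t_2(c)+o(1))n$ whp.
\item[(iii)] $F(G_{n,c/n})=(f(c)+o(1))n$ whp, for some constant $f(c)$.
\end{enumerate}
\end{thm}

The proof has two parts. First we show that an induced forest with few components can be joined into an induced tree at small cost. We use only edges already present in the graph. Adding new random edges would change $c$, and we have no continuity in $c$ at that stage. This reduces the problem to maximizing a score which depends only on the colors at each vertex and its neighbors. Second, we show that such maxima converge. Starting from an optimal coloring of a large random graph, we replace the edges in small batches until the graph is a disjoint union of smaller ones. The new edges are biased so that the coloring keeps its score, and an entropy argument shows that the graph still looks random to anyone who does not see the coloring.

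Section \ref{sec:join} contains the joining argument, and Section \ref{sec:local} contains the replacement argument. We deduce Theorem \ref{thm:main} in Section \ref{sec:deduce} and discuss what remains open in Section \ref{sec:closing}. Two technical lemmas are proved in the appendix.

\subsection{Key definitions and inequalities}

We write $\Ent$ for entropy, $I$ for mutual information, $\KL(\alpha\|\mu)$ for relative entropy, and $\|\cdot\|$ for the $\ell^1$ norm. We freely use the chain rule, data processing, Pinsker's inequality, and the inequalities of Chernoff and McDiarmid. For any event $\mathcal E$,
\begin{equation}\label{eq:event}
\alpha(\mathcal E)\le \frac{\KL(\alpha\|\mu)+\ln 2}{\ln(1/\mu(\mathcal E))}.
\end{equation}
Marton's inequality \cite{Mar} says that a law $\alpha$ on $\{0,1\}^r$ can be coupled with the uniform law $\mu$ so that the expected Hamming distance is at most $\sqrt{r\KL(\alpha\|\mu)/2}$.

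By Cauchy--Schwarz, in any multigraph,
\begin{equation}\label{eq:deg}
\text{a vertex set $X$ meets at most } \Big(|X|\sum_v\deg(v)^2\Big)^{1/2}\text{ edges.}
\end{equation}
In $G_{n,c/n}$ the sum of the squared degrees is whp at most $(c^2+c+1)n$.

Let $\varrho(c)$ be the survival probability of the Poisson($c$) branching process. We use the following stability property of the giant component, from \cite{LM} and in this form from \cite[Theorem 3.9]{BJR}. For $c>1$ and $\xi>0$ there is $\gamma>0$ such that whp every graph obtained from $G_{n,c/n}$ by deleting at most $\gamma n$ vertices, and then adding or deleting at most $\gamma n$ edges, has a component with at least $(\varrho(c)-\xi)n$ vertices.

\section{Joining an induced forest}\label{sec:join}

\begin{lem}\label{lem:join}
Let $c_0>1$, $\delta>0$ and $\Delta\in\{2,3,\dots\}\cup\{\infty\}$. There is $\kappa>0$ such that, for every fixed $c$ with $|c-c_0|\le\kappa$, whp $G=G_{n,c/n}$ has the following property. If $G$ has an induced forest with $s$ vertices, maximum degree at most $\Delta$, and at most $\kappa n$ components, then $T_\Delta(G)\ge s-\delta n$. If $\Delta=2$, then also $H(G)\ge s-\delta n$.
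\end{lem}

We prove the lemma with $9\delta$ in place of $\delta$, assuming $\delta<1/10$. Put $\xi=\delta^2/(8\Delta)$ if $\Delta<\infty$, and $\xi=\delta^2/8$ otherwise. Take $\gamma$ from the stability property for $c_0$ and $\xi$.

For $c$ close to $c_0$, the graph $G$ can be coupled to differ from $G_{n,c_0/n}$ in at most $\gamma n$ edges whp. Also, for a large constant $K_0$ and all $c$ close to $c_0$, whp at most $(\varrho(c_0)+2\xi)n$ vertices lie in components of order at least $K_0$. This follows from the branching process approximation. Hence whp:
\begin{enumerate}
\item[($*$)] If $|X|\le\gamma n$, then one component of $G-X$ contains all but at most $3\xi n$ of the vertices lying in components of $G$ of order at least $K_0$.
\end{enumerate}

Choose $D\ge2$ so that whp at most $\gamma n/4$ vertices have degree above $D$. Put $\ell=\lceil4/\gamma\rceil$ and $w=\ell(D+1)$. Let $K$ be an integer which is large in terms of all these constants, and put $d=\lfloor\ln K\rfloor$. Let $Z$ be the set of vertices that have degree above $d$ or lie on a cycle of length at most $3K$. The Poisson tail at $d$ is smaller than any power of $1/K$, and there are few short cycles. So whp $|Z|\le n/K$, and at most $n/K$ edges meet $Z$. All these choices work for every $c$ in a neighborhood of $c_0$. We take $\kappa\le1/K$ small enough to stay in that neighborhood, and fix a graph $G$ with these properties.

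\subsection{Pieces and ports}

Take the given forest and delete $Z$, leaving at most $2n/K$ components. While some component has more than $K$ vertices, root it and delete a lowest vertex whose subtree has more than $K$ vertices. This deletes at most $n/K$ vertices and leaves at most $2dn/K$ components. Finally, discard the components with fewer than $\sqrt K$ vertices.

Call the remaining components \emph{pieces}. There are $m\le2dn/K$ of them, each of order between $\sqrt K$ and $K$, and we have lost at most $\delta n$ vertices. The \emph{mass} of a set of pieces is its total number of vertices.

Each piece $C$ receives two \emph{ports} $C^+$ and $C^-$. If $\Delta=\infty$, both ports are $C$ itself. If $\Delta<\infty$, they are disjoint branches of $C$, each of order between $\delta|C|/(2\Delta)$ and $\delta|C|$. Here a \emph{branch} is a component of $C-e$ for an edge $e$, and its \emph{root} is its end of $e$. To find one port, start at any vertex and keep descending to the largest subtree until its order is at most $\delta|C|$. To find the other, do the same in the complementary branch.

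\subsection{Connectors}

A \emph{connector} from a piece $C$ to a different piece $C'$ is a path in $G-Z$ from $C^+$ to $(C')^-$ which has at most $\ell$ vertices, all of degree at most $D$ in $G$, and no interior vertex in $C\cup C'$. Since $G-Z$ has girth above $3K$, a connector together with $C$ and $C'$ induces a tree. The \emph{obstacles} of a connector are the other pieces that contain, or are adjacent to, one of its interior vertices. There are at most $w$ obstacles.

Call $(\cA,\cB)$ a \emph{large pair} if $\cA$ and $\cB$ are disjoint sets of pieces, each of mass at least $\delta n$. We claim that
\begin{equation}\label{eq:many}
\text{a large pair has at least $\gamma n/4$ connectors from $\cA$ to $\cB$.}
\end{equation}
Let $X_0$ consist of $Z$, the vertices of degree above $D$, and the roots of the ports (if $\Delta<\infty$). Then $|X_0|\le\gamma n/2$. The sets $\bigcup_{C\in\cA}C^+$ and $\bigcup_{C\in\cB}C^-$ have at least $4\xi n$ vertices each. By ($*$) and Menger's theorem, $G-X_0$ contains at least $\gamma n/2$ disjoint paths between them, each meeting these sets only at its ends. At most $n/\ell\le\gamma n/4$ of the paths have more than $\ell$ vertices.

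Consider one of the other paths, starting in $C^+$. Its first vertex is not a root, so all neighbors of that vertex in $C$ lie in $C^+$. Thus the second vertex is outside $C$, and the girth prevents the path from returning to $C$. The same holds at the other end, so the path is a connector. This proves (\ref{eq:many}).

Put $b=(d+1)\ell^2D^\ell$. For any vertex $z\notin Z$, at most $b$ connectors contain $z$ or a neighbor of $z$. Say that a connector \emph{involves} its two end pieces and its obstacles. Then each piece is involved in at most $bK$ connectors.

Any two pieces $C_1,C_2$ are involved together in at most $b$ connectors. Indeed, each such connector gives a $C_1$--$C_2$ path in $G-Z$ with at most $\ell+2$ vertices, whose first vertex is on the connector or adjacent to it. By the girth, there is only one $C_1$--$C_2$ path this short.

We now give up some pieces in order to clear obstacles. Let $\mathcal X$ contain each piece independently with probability $\eta=\delta/3$. Call a connector \emph{clear} if all its obstacles are in $\mathcal X$. By Lemma \ref{lem:clear} in the appendix, (\ref{eq:many}), and Markov's inequality, we can fix $\mathcal X$ of mass at most $\delta n$ so that every large pair has at least
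\begin{equation}\label{eq:clear}
\frac{\eta^w\gamma n}{4}-6bK^{3/4}m>\ell bm
\end{equation}
clear connectors. The inequality holds for large $K$, since $m\le 2dn/K$ and both $b$ and $d$ are $O(\ln K)$.

\subsection{Proof of Lemma \ref{lem:join}}

We run depth-first search on the pieces outside $\mathcal X$, as in \cite{DGK}. A clear connector is \emph{available} if none of its vertices is equal or adjacent to a vertex of a connector used earlier. If there is an available connector from the top piece of the stack to an unvisited piece, we use it and push that piece. Otherwise we pop the top piece. When the stack is empty, we push any unvisited piece.

At most $m$ connectors are ever used, so at most $\ell bm$ clear connectors become unavailable. By (\ref{eq:clear}), every large pair always has an available connector.

Stop when the popped pieces first have mass at least $\delta n$, or when no unvisited piece remains. There is no available connector from a popped piece to an unvisited one, so the unvisited pieces have mass less than $\delta n$. Therefore the stack $C_1,\dots,C_r$ has mass at least $s-4\delta n-K$.

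The connectors joining consecutive pieces of the stack are disjoint and mutually nonadjacent, and no piece of the stack is an obstacle for them. So these pieces and connectors induce a tree. This finishes the case $\Delta=\infty$. If $\Delta<\infty$, then in each used port we keep only the path from its root to the connector. This loses at most $2\delta n$ vertices and leaves an induced tree of maximum degree at most $\Delta$.

Finally, let $\Delta=2$. We may assume $s\ge9\delta n$. The shortest final and initial segments of the stack with mass at least $\delta n$ form a large pair. Take an available connector from $C_j$ in the final segment to $C_i$ in the initial segment. Together with $C_i,\dots,C_j$ and the connectors between them, and after trimming the ports as above, it induces a cycle. The length of this cycle is at least $s-8\delta n-3K\ge s-9\delta n$. \qed

\section{Convergence of local scores}\label{sec:local}

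Fix a finite set $A$ of colors and an integer $R$. Let $G$ be a multigraph, in which loops are ignored, and let $\sigma:V(G)\to A$. The \emph{type} $\tau_v$ of a vertex $v$ records $\sigma_v$ and, for each color, the number of edges from $v$ to vertices of that color, truncated at $R$. A \emph{local score} is a real function $\phi$ on the finite set of types. We write
\[
\phi(G,\sigma)=\sum_v\phi(\tau_v),\qquad \Phi(G)=\max_\sigma\phi(G,\sigma).
\]

\begin{lem}\label{lem:local}
For every local score and every $c>0$, $\Phi(G_{n,c/n})/n$ converges in probability to a constant, which is continuous in $c$.
\end{lem}

We may assume $0\le\phi\le1$, so adding an edge changes $\phi(G,\sigma)$ by at most $2$. Let $G_N$ be the multigraph whose edges are $M=\lfloor cN/2\rfloor$ independent uniform elements of $[N]^2$, and put $a_N=\EE[\Phi(G_N)]/N$. The graphs $G_N$ and $G_{N,c/N}$ can be coupled to differ in $o(N)$ edges on average, and $\Phi(G_N)/N$ is concentrated by McDiarmid's inequality. It therefore suffices to prove that $a_N$ converges. The limit will be Lipschitz in $c$.

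Choose a sequence of pairs $(n,N)$ with $n\to\infty$ and $N\ge n^2$, along which $a_n$ tends to the lower limit and $a_N$ to the upper limit. Changing $N$ by at most $2n$, we may assume $N=kn$ with $k$ even. We must show that
\begin{equation}\label{eq:goal}
a_N\le a_n+o(1).
\end{equation}
All objects below are sequences indexed by these pairs. Limits and $o(\cdot)$ are taken along a fixed nonprincipal ultrafilter, so every sequence of laws on a fixed compact metric space has a limit.

\subsection{Stable labelings}

The edges of $G_N$ are called \emph{old edges}. Let $\sigma$ be an optimal coloring of $G_N$, chosen without regard to the order of the edges. Independently, let $\cP$ be a uniform partition of $[N]$ into $k$ unnamed \emph{blocks} of size $n$.

We also have infinitely many \emph{sheets}, each an infinite sequence of \emph{slots} $(u,v,\omega)$. Given everything so far, the slots are independent, $u$ is uniform in $[N]$, $v$ is uniform in the block of $u$, and the mark $\omega$ is uniform in $[0,1]$. The marks also supply any further independent randomness we need. A \emph{statistic} is a function of the old edges, $\cP$, and finitely many sheets.

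We generate $\cP$ as follows. Partition $[N]$ at random into $N/2$ ordered pairs of \emph{twins}, and divide these pairs at random into $k/2$ groups of $n$ pairs. Let $\beta\in\{0,1\}^{N/2}$ be uniform. Group $i$ is split into two blocks $B_i^0,B_i^1$ by sending the first twin of each pair to the side given by its bit, and the second twin to the other side. For a slot, choose $u$ and a uniform pair of twins in the group of $u$, and let $v$ be the twin in the block of $u$.

Let $\cW$ denote all the random choices other than $\beta$. Let $\Gamma$ consist of the twins, the groups, and $\beta$. Two facts follow from the construction.
\begin{enumerate}
\item[(F1)] Given $\cP$, the variable $\Gamma$ is independent of all statistics, and it pairs up the blocks uniformly at random.
\item[(F2)] Flipping all the bits of one group changes no statistic.
\end{enumerate}

A \emph{perturbation} is a random vector $\beta'$, possibly on a larger probability space, such that $(\cW,\beta')$ has the same law as $(\cW,\beta)$ and $\EE\|\beta-\beta'\|=o(N)$. For a function $X$ of $(\cW,\beta)$, write $X'$ for its value at $(\cW,\beta')$. A statistic with $O(N)$ entries is \emph{stable} if every perturbation changes $o(N)$ entries in expectation. A \emph{labeling} is a statistic $\Lambda\in\Sigma^{[N]}$, where $\Sigma$ is a fixed finite set. For $e=(u,v)$ we write $\Lambda_e=(\Lambda_u,\Lambda_v)$.

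Fix $O(N)$ slots. By (\ref{eq:deg}), a random set of expected size $o(N)$ meets $o(N)$ of their pairs $(u,v)$ in expectation, however the set is chosen. In particular, the list of these pairs is stable.

A \emph{uniform pair} is a uniform element of $[N]^2$, independent of the other variables under discussion. A \emph{block pair} is distributed like the pair of a slot, and is independent of those variables given $\cP$.

\begin{lem}\label{lem:equi}
If $\Lambda$ is a stable labeling, then $\Lambda_e$ has the same limiting law for a block pair $e$ as for a uniform pair $e$.
\end{lem}

\begin{proof}
Fix $x\in\Sigma$. Let $X_i$ be the number of vertices labeled $x$ in $B_i^0$ minus the number in $B_i^1$. Let $s_i\in\{-1,1\}$ be its sign, taking $s_i=1$ if $X_i=0$, and put $s=(s_i)$. The relative entropy of the law of $\beta$ given $(\cW,s)$, with respect to the uniform law, has expectation $\Ent(s\mid\cW)\le k$. By Marton's inequality there is $\beta'$ which is uniform given $(\cW,s)$ and satisfies $\EE\|\beta-\beta'\|\le\sqrt{Nk}=o(N)$. This is a perturbation.

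By (F2), $\EE[X_i'\mid\cW,s]=0$. By stability, $\EE\sum_i|X_i-X_i'|=o(N)$. Therefore
\[
\EE\sum_i|X_i|=\EE\sum_is_i(X_i-X_i')=o(N).
\]
By (F1), the proportions of the label $x$ in two distinct random blocks differ by $o(1)$ on average. So the empirical law of $\Lambda$ in a random block is within $o(1)$ of its empirical law in $[N]$, on average, and the lemma follows.
\end{proof}

Next we show that conditional laws inherit stability once a few labels are revealed. Let $\Lambda$ be a stable labeling. Let $V_0$ be a statistic consisting of $\cP$, the pairs of $O(N)$ slots, a stable vector of $O(N)$ bits, and further variables that do not depend on $\beta$.

Fix $\rho>0$. From a new sheet, choose $\theta$ uniformly in $\{0,\dots,\lceil\rho N\rceil-1\}$ and independent uniform vertices $w_1,\dots,w_\theta$. The \emph{pins} $\Pi$ consist of these vertices and their labels. Put
\[
V=(V_0,\Pi),\qquad Y_v=\Pr[\Lambda_v=\cdot\mid V].
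\]

\begin{lem}\label{lem:post}
In this setting:
\begin{enumerate}
\item[(a)] Every perturbation satisfies $\EE\sum_v\|Y_v-Y_v'\|=o(N)$.
\item[(b)] If $I(\Lambda;Z\mid V)=o(N)$, and $e=(u,v)$ is a block pair or a uniform pair, then
\[
\EE\big\|\Pr[\Lambda_e=\cdot\mid V,Z,e]-Y_u\otimes Y_v\big\|=o(1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Lemma \ref{lem:pin} in the appendix and Pinsker's inequality show that, for any random variable $Z$,
\begin{equation}\label{eq:robust}
I(\Lambda;Z\mid V)=o(N)\quad\Longrightarrow\quad\EE\sum_v\big\|\Pr[\Lambda_v=\cdot\mid V,Z]-Y_v\big\|=o(N).
\end{equation}

For (a), let $Z$ list the positions at which $\beta$, $\Lambda$, or the bit vector in $V_0$ differs from its primed version, together with both values. There are $o(N)$ such positions in expectation, out of $O(N)$, so $\Ent(Z)=o(N)$. By (F1), $I(\Lambda;\Gamma,Z\mid V)=o(N)$, and the same holds for the primed variables. The triples $(V,\Gamma,Z)$ and $(V',\Gamma',Z)$ determine each other. So (\ref{eq:robust}) shows that $Y_v$ and $Y_v'$ are close, on average, to the conditional laws of $\Lambda_v$ and $\Lambda_v'$ given the same information. These two laws are close on average because $\Lambda$ is stable.

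For (b), first consider a block pair. Choose a uniform vertex $u_B$ in each block $B$, and let $Z^*$ consist of $Z$, these vertices, and their labels. Then $I(\Lambda;Z^*\mid V)\le o(N)+k\ln|\Sigma|=o(N)$. Choose $v$ uniformly and let $u$ be the chosen vertex in its block, so that $e=(u,v)$ is a block pair. By (\ref{eq:robust}) for $Z^*$ and convexity, the law of $\Lambda_v$ given $(V,Z,e,\Lambda_u)$ is close to $Y_v$ on average. By (\ref{eq:robust}) for $Z$, the law of $\Lambda_u$ given $(V,Z,e)$ is close to $Y_u$ on average. This proves (b) for block pairs. For a uniform pair, use $Z^*=(Z,u,\Lambda_u)$.
\end{proof}

Partition the simplex of laws on $\Sigma$ into finitely many cells of small diameter, whose boundaries are null for the limiting law of $Y_v$ at a uniform vertex $v$. Let $\widehat Y_v$ be the cell containing $Y_v$. By (a), $\widehat Y$ is a stable labeling. We call it a \emph{rounding} of $Y$.

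\subsection{Replacing a batch of edges}

A \emph{state} consists of a list $e_1,\dots,e_m$ of old edges and data $\cS$. The data consist of $\cP$ and the pairs of $O(N)$ slots, each with a bit saying whether it is \emph{accepted}. Each of these slots also has a deterministic \emph{nominal probability}. We require the following.
\begin{enumerate}
\item[(S1)] The list is selected and ordered independently of the values of the old edges and of $\beta$. It is exchangeable given $(\sigma,\cS)$.
\item[(S2)] The vector of bits is a stable statistic.
\end{enumerate}
The finitely many sheets on which a state depends are called \emph{used}. Given $\cP$, the unused sheets are independent of everything else. The graph $G$ of the state consists of the listed edges and the accepted pairs. The \emph{weight} of the state is $m$ plus the sum of the nominal probabilities.

We compare a state with a \emph{reference law}. Under this law, $\cP$ and the pairs of the slots have their true distribution. Independently of these and of each other, the listed edges are uniform, $\sigma$ is uniform in $A^{[N]}$, and each bit equals $1$ with its nominal probability. When pins are present, their positions have the true distribution and their labels are independent and uniform.

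Write $\cK(X)$ for the relative entropy of the true law of $X$ with respect to its reference law, and put $\cK(X\mid V)=\cK(X,V)-\cK(V)$. We track two quantities:
\[
\cK_0=\cK(e_1,\dots,e_m,\cS),\qquad \cK_1=\cK(\sigma,e_1,\dots,e_m,\cS).
\]
Discarding the last listed edge gives a state and increases neither of them.

\begin{lem}\label{lem:step}
For $P\ge1$ and $0<\eps<1$ there is $\delta_0>0$ with the following property. Suppose a state has $m\ge\eps N$ and
\begin{equation}\label{eq:P}
\cK(e_m\mid\sigma,e_1,\dots,e_{m-1},\cS)\le P.
\end{equation}
Then for some $\delta\ge\delta_0$ there is a state with $m-\lceil\delta N\rceil$ listed edges such that:
\begin{enumerate}
\item[(a)] the weight does not increase, and decreases by at most $\eps\delta N+o(N)$;
\item[(b)] $\EE[\phi(G,\sigma)]$ decreases by at most $\eps\delta N+o(N)$;
\item[(c)] each of $\cK_0$ and $\cK_1$ increases by at most $\eps\delta N+o(N)$.
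\end{enumerate}
\end{lem}

\begin{proof}
Choose $L_0$ large in terms of $P$ and $\eps$, so that $\chi=(P+1)/\ln L_0$ is small. Then choose $\eps_1$ and $\delta_1$ small, and an integer $L$ large, in terms of $L_0$ and $\eps$.

\medskip\noindent\emph{Choosing the labeling.} We use an entropy increment argument, as in the proof of the regularity lemma in \cite{Tao}. For $j<m$, call a labeling \emph{$j$-admissible} if it is stable and is a function of $\sigma$, $e_1,\dots,e_j$, $\cS$, and unused sheets. For such a labeling $\Lambda$, let $\alpha_\Lambda$ be the limiting law of $\Lambda_{e_m}$. Let $\mu_\Lambda$ be the limiting law of $\Lambda_e$ for a uniform pair $e$. Define the \emph{energy} of $\Lambda$ to be $\KL(\alpha_\Lambda\|\mu_\Lambda)$. By data processing, lower semicontinuity, and (\ref{eq:P}), the energy is at most $P$. Refining a labeling does not decrease its energy.

Put $\delta_s=\delta_1\eps_1^{s-1}$ and $m_s=m-\lceil\delta_sN\rceil$. The supremum of the energies of $m_s$-admissible labelings is nondecreasing in $s$ and lies in $[0,P]$. So for some $s\le\lceil P/\eps_1^2\rceil$ it increases by at most $\eps_1^2$ from $s$ to $s+1$. Put $\delta=\delta_s$, $m_*=m_s$, and $r=m_{s+1}-m_s$. Then $\delta$ is bounded below in terms of $P$ and $\eps$.

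Choose an $m_*$-admissible labeling $\Lambda$, with alphabet $\Sigma$, whose energy is within $\eps_1^2$ of the supremum. Let $G^-$ consist of $e_1,\dots,e_{m_*}$ and the accepted pairs. The types in $(G^-,\sigma)$ form an $m_*$-admissible labeling, so we may assume that $\Lambda_v$ includes the type of $v$.

Let $U_0$ be the density of $\alpha_\Lambda$ with respect to $\mu_\Lambda$, taken to be zero where $\mu_\Lambda$ vanishes. If $\widehat Y$ is $(m_*+r)$-admissible, then the energy of $(\Lambda,\widehat Y)$ exceeds that of $\Lambda$ by at most $2\eps_1^2$. The difference equals $\KL(\alpha_{(\Lambda,\widehat Y)}\|U_0\,\mu_{(\Lambda,\widehat Y)})$, where $U_0$ is evaluated on the $\Lambda$-coordinates. By Pinsker's inequality,
\begin{equation}\label{eq:saturated}
\tfrac12\big\|\alpha_{(\Lambda,\widehat Y)}-U_0\,\mu_{(\Lambda,\widehat Y)}\big\|\le\eps_1.
\end{equation}
Put $U=\min(U_0,L_0)$. The energy bound gives $\alpha_\Lambda(U_0>L_0)\le\chi$. Hence the measure $(U_0-U)\mu_\Lambda$ has total mass at most $\chi$.

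\medskip\noindent\emph{The new state.} First discard the listed edges after $e_{m_*+r}$. Then remove $e_{m_*+1},\dots,e_{m_*+r}$, and add $rL$ slots from a new sheet, arranged in $r$ \emph{rows} of $L$ slots. A new slot $(u,v,\omega)$ has nominal probability $1/L$, and is accepted if
\[
\omega\le U(\Lambda_u,\Lambda_v)/L.
\]
Its bit can change under a perturbation only if $u$ or $v$ changes its label or its twin bit. Thus (S2) holds. Finally, shuffle $e_1,\dots,e_{m_*}$ using another new sheet. This restores (S1), and by data processing it increases neither $\cK_0$ nor $\cK_1$. The weight has decreased by $\lceil\eps_1\delta N\rceil$, which proves (a).

\medskip\noindent\emph{The score.} The discarded edges cost at most $2\eps_1\delta N+O(1)$. Adding a single non-loop edge $e$ to $G^-$ changes the score by $g(\Lambda_e)$, for a fixed function $g$ with $|g|\le2$. When several edges are added, these changes add up, with an error of $O(1)$ for each added edge that is a loop or meets another added edge.

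The removed edges are independent and uniform, and an accepted slot has $\omega\le L_0/L$. So for both batches the expected error is $O(\delta^2L_0^2N)+o(N)$. By exchangeability, the main term for the removed edges has expectation $r\int g\,d\alpha_\Lambda+o(N)$. By Lemma \ref{lem:equi}, the main term for the new edges has expectation $r\int gU\,d\mu_\Lambda+o(N)$. These differ by at most $2\chi r+o(N)$. This proves (b).

\medskip\noindent\emph{The relative entropies.} We give the proof for $\cK_0$. For $\cK_1$, include $\sigma$ in each $W_i$ and in $V$ below.

Take pins $\Pi$ for $\Lambda$, with $\rho$ so small that $\rho\ln|\Sigma|\le\eps_1\delta$. For $0\le i\le r$ put
\[
W_i=(e_1,\dots,e_{m_*+i},\ \cS,\ \text{rows }i+1,\dots,r,\ \Pi).
\]
Here the edges are in their order before shuffling, $\cS$ is the data of the old state, and a row records only pairs and bits. The new value of $\cK_0$ is at most $\cK(W_0)$. Also, $\cK(W_r)$ exceeds the old value by at most $\eps_1\delta N$.

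Choose $i$ uniformly in $[r]$, and let $V$ consist of $i$ and $W_i$ with $e_{m_*+i}$ omitted. The chain rule gives
\begin{equation}\label{eq:telescope}
\cK(W_0)-\cK(W_r)=r\big(\cK(\text{row }i\mid V)-\cK(e_{m_*+i}\mid V)\big).
\end{equation}
Lemma \ref{lem:post} applies to $\Lambda$ and $V$. Let $Y$ be as in that lemma, and extend $U$ bilinearly to pairs of laws on $\Sigma$. Put $\psi(x)=x\ln x-x+1$, and let
\[
\Psi=\lim\EE\big[\psi(U(Y_u,Y_v))\big],
\]
where $(u,v)$ is a uniform pair. By Lemma \ref{lem:equi}, applied to arbitrarily fine roundings of $Y$, the limit is the same for a block pair.

To bound the first term in (\ref{eq:telescope}), reveal the slots of row $i$ one at a time. The earlier slots of the row carry at most $L\ln2$ information about $\Lambda$ given $V$. The next pair $(u,v)$ is a block pair, so it contributes nothing to the relative entropy. Its bit equals $1$ with conditional probability $q/L$, where $0\le q\le L_0$ and $\EE|q-U(Y_u,Y_v)|=o(1)$ by Lemma \ref{lem:post}(b). This bit contributes the expectation of
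\[
\frac qL\ln q+\Big(1-\frac qL\Big)\ln\frac{L-q}{L-1}\le\frac1L\Big(\psi(q)+\frac{(q-1)^2}{L-1}\Big).
\]
Summing over the row,
\begin{equation}\label{eq:new}
\cK(\text{row }i\mid V)\le\Psi+\frac{L_0^2}{L-1}+o(1).
\end{equation}

For the second term, let $\widehat Y$ be a fine rounding of $Y$. It is $(m_*+r)$-admissible, so (\ref{eq:saturated}) applies. By exchangeability, $\widehat Y_{e_{m_*+i}}$ has limiting law $\alpha_{\widehat Y}$. Since $\widehat Y$ is a function of $V$, data processing gives
\[
\lim\cK(e_{m_*+i}\mid V)\ge\KL(\alpha_{\widehat Y}\|\mu_{\widehat Y})=\int\psi(z)\,d\mu_{\widehat Y},
\]
where $z$ is the density of $\alpha_{\widehat Y}$ with respect to $\mu_{\widehat Y}$.

Let $x\in[0,L_0]$ be the conditional expectation of $U$ given the $\widehat Y$-coordinates, under $\mu_{(\Lambda,\widehat Y)}$. By Lemma \ref{lem:post}(b), $\int\psi(x)\,d\mu_{\widehat Y}\ge\Psi-\eps_1$ if the rounding is fine enough. By (\ref{eq:saturated}) and the bound on $(U_0-U)\mu_\Lambda$,
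\[
\int(x-z)_+\,d\mu_{\widehat Y}\le\eps_1,\qquad\int(z-x)_+\,d\mu_{\widehat Y}\le\eps_1+\chi.
\]
Put $h(y)=\psi(0)-\psi(y)=y-y\ln y$, which is concave and is increasing on $[0,1]$. Convexity of $\psi$ gives
\[
\psi(z)\ge\psi(x)-(x-z)_+\ln L_0-h((z-x)_+).
\]
So Jensen's inequality yields
\begin{equation}\label{eq:old}
\lim\cK(e_{m_*+i}\mid V)\ge\Psi-\eps_1(1+\ln L_0)-h(\eps_1+\chi).
\end{equation}
Substituting (\ref{eq:new}) and (\ref{eq:old}) into (\ref{eq:telescope}), the terms $\Psi$ cancel. By our choice of constants, what remains is at most $\eps\delta N/2+o(N)$. Adding the cost of the pins proves (c).
\end{proof}

\subsection{Proof of Lemma \ref{lem:local}}

Fix a small $\eps>0$ and put $P=(\ln|A|+c+1)/\eps$. Implicit constants in this subsection depend only on $c$. Start with the state that lists all $M$ old edges and has no slots. It has weight $M$, and
\[
\cK_0=0,\qquad\cK_1\le N\ln|A|,\qquad\EE[\phi(G,\sigma)]=Na_N.
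\]
Repeat the following round. Discard the last listed edge for as long as (\ref{eq:P}) fails. If fewer than $\eps N$ listed edges remain, discard them all and stop. Otherwise apply Lemma \ref{lem:step}.

The number of rounds is bounded, and the values of $\delta$ sum to at most $c/2$. Each edge discarded because (\ref{eq:P}) fails lowers $\cK_1$ by more than $P$. Since $\cK_1\ge0$, and its total increase is at most $\eps cN/2+o(N)$, at most $\eps N$ edges are discarded in this way. Thus the final state has no old edges, has weight $M-O(\eps N)$, and satisfies
\begin{equation}\label{eq:final}
\cK_0=O(\eps N),\qquad\EE[\Phi(G)]\ge Na_N-O(\eps N).
\end{equation}

Let $G^*$ consist of $M$ independent block pairs. Each block receives a binomial number of edges with mean $M/k$, so $\EE[\Phi(G^*)]=N(a_n+o(1))$. Under the reference law, the number of edges of the final graph $G$ is a sum of independent indicators with mean $M-O(\eps N)$. Given that number, the edges are independent block pairs. By the inequalities of Chernoff and McDiarmid, the event
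\[
\Phi(G)>N(a_n+\eps^{1/3})
\]
has reference probability at most $\exp(-\Omega(\eps^{2/3}N))$. By (\ref{eq:event}) and (\ref{eq:final}), its true probability is $O(\eps^{1/3})$. Since $\Phi\le N$, we conclude that $a_N\le a_n+O(\eps^{1/3})+o(1)$. Letting $\eps\to0$ proves (\ref{eq:goal}). \qed

\section{From local scores to induced trees}\label{sec:deduce}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G=G_{n,c/n}$. For $c\le1$ every component has $o(n)$ vertices whp, so (i) and (ii) hold with $t_\Delta(c)=0$. Suppose now that $c>1$.

We encode a tree by having each vertex point to its parent, in the spirit of Zhou's model for feedback vertex sets \cite{Zhou}. Use the colors $\ZZ_3\cup\{*\}$. A vertex of color $x\in\ZZ_3$ is \emph{good} if it has no neighbor of color $x$, exactly one of color $x-1$, and at most $\Delta-1$ of color $x+1$. Otherwise it is \emph{bad}. Give score $1$ to good vertices, $-\lambda$ to bad vertices, and $0$ to vertices of color $*$. This is a local score. Let $\Phi_\lambda$ be its maximum, and let $\varphi_\lambda(c)$ be the limit from Lemma \ref{lem:local}.

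Given an induced tree of maximum degree at most $\Delta$, color its vertices by their distance from a root modulo $3$, and color all other vertices $*$. Only the root is bad, so
\begin{equation}\label{eq:upper}
T_\Delta(G)\le\Phi_\lambda(G)+\lambda+1.
\end{equation}

Conversely, take an optimal coloring and let $S$ be its set of good vertices. Then $|S|\ge\Phi_\lambda(G)\ge0$, and there are at most $n/\lambda$ bad vertices. Orient each edge of $G[S]$ from color $x$ to color $x-1$. Every out-degree is at most $1$, so each component of $G[S]$ contains at most one cycle. Each tree component has a vertex of out-degree $0$, and that vertex has a bad neighbor. By (\ref{eq:deg}), whp there are $O(n/\sqrt\lambda)$ tree components.

Whp $G$ has only $o(n)$ disjoint cycles, since it has few cycles of any bounded length. Delete one vertex from each cycle of $G[S]$. By (\ref{eq:deg}) again, we obtain an induced forest with at least $\Phi_\lambda(G)-o(n)$ vertices, maximum degree at most $\Delta$, and $O(n/\sqrt\lambda)+o(n)$ components.

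Fix $c_0>1$ and $\delta>0$, and take $\kappa$ from Lemma \ref{lem:join}. Choose $\lambda$ so large that this forest has at most $\kappa n$ components whp, for all $c$ near $c_0$. Together with (\ref{eq:upper}), this gives
\[
\varphi_\lambda(c)-\delta-o(1)\le\frac{T_\Delta(G)}n\le\varphi_\lambda(c)+o(1)\qquad\text{whp}
\]
for all $c$ near $c_0$ and all sufficiently large $\lambda$. Since $\varphi_\lambda(c)$ is nonincreasing in $\lambda$, part (i) follows with
\[
t_\Delta(c)=\lim_{\lambda\to\infty}\varphi_\lambda(c).
\]
Near $c_0$, the function $t_\Delta$ is within $\delta$ of the continuous function $\varphi_\lambda$. Hence it is continuous on $(1,\infty)$. It is continuous at $1$ because $t_\Delta(c)\le\varrho(c)$. It is positive for $c>1$ because there are induced paths of linear length \cite{Luc,Suen}.

For (ii), Lemma \ref{lem:join} gives the same lower bound for $H(G)$ when $\Delta=2$, and $H(G)\le T_2(G)+1$.

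For (iii), let $c>0$. Give score $1$ to a vertex of color $x\in\ZZ_3$ with no neighbor of color $x$ and at most one of color $x-1$. Give score $0$ to all other vertices. The same two arguments show that $F(G)\le\Phi(G)\le F(G)+o(n)$ whp, so Lemma \ref{lem:local} applies.
\end{proof}

\section{Closing remarks}\label{sec:closing}

For constant $p$, the largest induced tree and the largest induced forest differ in size by at most one whp \cite{KZ}. Here they differ by a linear amount. Indeed, the isolated vertices can be added to any induced tree, so $f(c)\ge t_\infty(c)+e^{-c}$. Forests are also much easier than trees. The edge $uv$ lowers $F(G)$ exactly when $u$ and $v$ lie in the same component of every maximum induced forest. This makes $F$ concave in the sense of Salez \cite{Sal}, which gives another route to part (iii).

Our proof gives neither a closed formula for $t_\Delta(c)$ nor a rate of convergence. It also does not determine the fluctuations of $T(G_{n,c/n})$, which we expect to have order $\sqrt n$ for $c>1$. A natural first step would be to show that the loss in Lemma \ref{lem:join} can be made proportional to the number of components, up to logarithmic factors.

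\vspace{1cm}

\appendix

\noindent{\large\bf Appendix: two technical lemmas}

\medskip

The first lemma is used in Section \ref{sec:join}. Its proof passes to a sparse random sample before taking a union bound, an idea familiar from the work of Katz and Trevisan \cite{KT} on locally decodable codes.

\begin{lem}\label{lem:clear}
Let $\mathcal C$ be a set of $m$ elements, and let $K\ge1$. Consider a list of triples $(C,C',W)$, where $C\ne C'$ are in $\mathcal C$, $W\subseteq\mathcal C\setminus\{C,C'\}$, and $|W|\le w$. Suppose each element appears in at most $bK$ triples, and any two elements appear together in at most $b$ triples. Let $\mathcal X$ contain each element independently with probability $\eta$. Let $e(\cA,\cB)$ count the triples with $C\in\cA$ and $C'\in\cB$, and let $e_{\mathcal X}(\cA,\cB)$ count those which also have $W\subseteq\mathcal X$. Then
\[
\EE\max_{\cA,\cB\subseteq\mathcal C}\big(\eta^we(\cA,\cB)-e_{\mathcal X}(\cA,\cB)\big)\le2bK^{3/4}m.
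\]
\end{lem}

\begin{proof}
Put $g=\EE[e_{\mathcal X}]-e_{\mathcal X}$. Since $\EE[e_{\mathcal X}]\ge\eta^we$, it suffices to bound $\EE\max g$. Let $\mathcal R$ contain each element independently with probability $K^{-1/2}$, independently of $\mathcal X$. Since $C\ne C'$ in each triple,
\[
g(\cA,\cB)=K\,\EE_{\mathcal R}\big[g(\cA\cap\mathcal R,\cB\cap\mathcal R)\big]\le K\,\EE_{\mathcal R}\max_{\cA',\cB'\subseteq\mathcal R}g(\cA',\cB').
\]

Fix $\mathcal R$. For $Q\in\mathcal C$, let $c_Q$ count the triples with $Q\in W$ and $C,C'\in\mathcal R$. Changing whether $Q\in\mathcal X$ changes each $g(\cA',\cB')$ by at most $c_Q$. So these $4^{|\mathcal R|}$ centered variables are subgaussian with variance parameter $\sum_Qc_Q^2/4$. Their expected maximum is therefore at most $(|\mathcal R|\sum_Qc_Q^2)^{1/2}$.

Among the triples with $Q\in W$, at most $bK\cdot2b$ ordered pairs share one of their first two entries. Hence
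\[
\EE[c_Q^2]\le K^{-2}(bK)^2+K^{-1}\cdot2b^2K=3b^2.
\]
By Cauchy--Schwarz, $\EE\max g\le K(K^{-1/2}m\cdot3b^2m)^{1/2}\le2bK^{3/4}m$.
\end{proof}

The second lemma is used in Section \ref{sec:local}. It is a variant of the pinning lemma of Montanari \cite{Mon} and of Coja-Oghlan, Krzakala, Perkins, and Zdeborov\'a \cite{CKPZ}. We need a version in which the extra information $Z$ is arbitrary.

\begin{lem}\label{lem:pin}
Let $\Lambda\in\Sigma^{[N]}$ and $V_0$ be random variables. Independently of them and of each other, let $\theta$ be uniform in $\{0,\dots,J-1\}$ and let $w_1,w_2,\dots$ be uniform in $[N]$. Put $V=(V_0,\theta,(w_j,\Lambda_{w_j})_{j\le\theta})$. Then for every random variable $Z$ and every integer $r\ge1$,
\[
\frac1N\sum_vI(\Lambda_v;Z\mid V)\le\frac{r\ln|\Sigma|}J+\frac{I(\Lambda;Z\mid V)}r.
\]
In particular, if $\Sigma$ is fixed, $J=\Theta(N)$, and $I(\Lambda;Z\mid V)=o(N)$, then the left side is $o(1)$.
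\end{lem}

\begin{proof}
Let $h(t)$ be the average over $v$ of the entropy of $\Lambda_v$ given $V_0$ and $(w_j,\Lambda_{w_j})_{j\le t}$. This is nonincreasing in $t$ and lies in $[0,\ln|\Sigma|]$. So $\EE[h(\theta)-h(\theta+r)]\le r\ln|\Sigma|/J$.

Let $\mathbf u=(u_1,\dots,u_r)$ be uniform vertices, independent of everything including $Z$, and let $\Lambda_{\mathbf u}$ be their labels. By subadditivity and the chain rule,
\begin{align*}
\frac rN\sum_v\Ent(\Lambda_v\mid V,Z)&\ge\Ent(\Lambda_{\mathbf u}\mid V,Z,\mathbf u)\\
&\ge\Ent(\Lambda_{\mathbf u}\mid V,\mathbf u)-I(\Lambda;Z\mid V)\\
&\ge r\,\EE[h(\theta+r)]-I(\Lambda;Z\mid V).
\end{align*}
Since $\frac1N\sum_v\Ent(\Lambda_v\mid V)=\EE[h(\theta)]$, the bound follows. For the last statement, take $r=\lceil\zeta N\rceil$ and let $\zeta\to0$.
\end{proof}

\end{document}
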